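\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\begin{center}
{\large\bf The method of characteristics generates a dense set of solutions to the equations of commuting vector fields}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zenchuk derived a five-dimensional equation, the commutativity condition of two vector fields, from the matrix hierarchy $W_{t_n}+W_{z_n}W=0$, which is integrable by the method of characteristics. He obtained a restricted family of solutions and asked for an algorithm reaching the full solution space. We solve this problem for local analytic solutions, both for his equation and for its vector version in $d+4$ dimensions. A single non-differential reduction turns $N\times N$ solutions of the hierarchy into solutions of the vector equation. Every holomorphic solution is, on a fixed neighbourhood of a given point, a uniform limit of these, with error $\exp(-cN^{1/(d+1)})$. This rate is optimal up to the value of $c$. Every jet of order $p$ is reproduced exactly with $N$ of order $p^{d+1}$, which is also optimal. The earlier family obeys an additional equation and is not dense.
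\end{abstract}

\section{Introduction}

Nonlinear partial differential equations (PDEs) with different integration methods may be related by reductions of matrix fields \cite{ZS,Z}. We consider two of the classes compared in \cite{Z}.
\begin{enumerate}
\item PDEs integrable by the method of characteristics ($Ch$-integrable PDEs). Our example is the $N\times N$ matrix hierarchy
\begin{equation}\label{hopf}
W_{t_n}+W_{z_n}W=0,\qquad n=1,2 .
\end{equation}
Write $z=(z_1,z_2)$, $t=(t_1,t_2)$. Each simple eigenvalue $\Lambda_j$ of $W$ and its suitably normalized eigenvector are arbitrary functions of $z-\Lambda_jt$ \cite{SZ,ZS}.
\item PDEs expressing the commutativity of vector fields. Our example is the system \cite{MS1}
\begin{equation}\label{vec}
U_{z_1t_2}-U_{z_2t_1}+(U_{z_2}\cdot\nabla)U_{z_1}-(U_{z_1}\cdot\nabla)U_{z_2}=0,
\end{equation}
where $x$ and $U(x,z,t)$ are rows of length $d$ and $\nabla=\nabla_x$. It is the condition $[L_1,L_2]=0$ for
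\begin{equation}\label{lax}
L_n=\partial_{t_n}+\lambda\partial_{z_n}+U_{z_n}\cdot\nabla .
\end{equation}
For $d=1$ it is the five-dimensional Mart\'{\i}nez Alonso--Shabat equation
\begin{equation}\label{sc}
u_{z_1t_2}-u_{z_2t_1}+u_{z_2}u_{z_1x}-u_{z_1}u_{z_2x}=0 .
\end{equation}
\end{enumerate}

Zenchuk \cite{Z} passed from eq.(\ref{hopf}) to eq.(\ref{sc}) by a Frobenius reduction, a differential reduction and a Frobenius type reduction. He observed that the resulting solutions have too little freedom to approximate general initial data, and he posed the problem of describing the full solution space.

Other families of solutions to equations of this class come from hydrodynamic reductions \cite{MAS,FK} and from solvable nonlinear Riemann problems \cite{MS2}. General solutions are described by nonlinear Riemann problems \cite{MS1,BP}, which are integral equations rather than finite systems. Closest to our reduction are the logarithmic reduction of the heavenly hierarchy \cite{BK} and the waterbag reductions of \cite{PS}. The latter contain systems of the form (\ref{aj}) below with $d=1$; the construction of their solutions is left open there. As for density, it is stated in \cite[Appendix]{FKr} that multiphase solutions of three-dimensional integrable systems obey no additional differential constraints, and the density of the Ward ans\"atze for the self-dual Yang--Mills equation is studied in \cite{IMN}. We know of no published theorem on the convergence of such finite constructions for eq.(\ref{vec}) or eq.(\ref{sc}).

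We replace the three reductions of \cite{Z} by one. Take a holomorphic solution $W(z,t)$ of eq.(\ref{hopf}), a constant $d\times N$ matrix $B$, and constant rows $y\in\CC^N$ and $U_0,\epsilon_1,\dots,\epsilon_N\in\CC^d$. Define scalars $a_j(x,z,t)$ and the field $U$ by
\begin{equation}\label{red}
xB+y+\sum_{j=1}^N\epsilon_jB\log(W-a_j)=0,\qquad U=U_0+\sum_{j=1}^Na_j\epsilon_j .
\end{equation}
Here no $a_j$ is an eigenvalue of $W$, and any branch of $\log(\lambda-a_j)$ may be used near each eigenvalue. The first relation consists of $N$ non-differential equations for $N$ unknowns. We require its Jacobian to be nonzero, that is,
\begin{equation}\label{nd}
\text{the rows }R_j=\epsilon_jB(W-a_j)^{-1},\ j=1,\dots,N,\ \text{are linearly independent.}
\end{equation}
A holomorphic function which has the form (\ref{red},\ref{nd}) near each point of its domain will be called a \emph{$Ch$-solution of size $N$}.

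Let $|\cdot|$ be the maximum norm and $\Delta_r=\{|x|,|z|,|t|<r\}\subset\CC^{d+4}$. We prove the following statements for every $d\ge1$.
\begin{enumerate}
\item[A.] \emph{Every $Ch$-solution satisfies eq.(\ref{vec}).}
\item[B.] \emph{Let $U$ be a solution of eq.(\ref{vec}) holomorphic near the origin. There are $r,c>0$ and, for all large $N$, $Ch$-solutions $U_N$ on $\Delta_r$ of size at most $N$ such that}
\begin{equation}\label{rate}
\sup_{\Delta_r}|U-U_N|\le\exp\big(-cN^{1/(d+1)}\big).
\end{equation}
\emph{This holds uniformly for all solutions with a given bound on a given polydisc. If $U$ is real at real points, so is $U_N$.}
\item[C.] \emph{For each $0<r\le1$ there is $C$ with the following property. For every $N$, some solution with $|U|\le1$ on $\Delta_1$ has uniform distance on $\Delta_r$ at least $\exp(-CN^{1/(d+1)})$ from all $Ch$-solutions of size at most $N$.}
\item[D.] \emph{Let $N(p)$ be the least number such that the $p$-jet at the origin of every holomorphic solution is the $p$-jet of a $Ch$-solution of size at most $N(p)$. Then $cp^{d+1}\le N(p)\le Cp^{d+1}$ for $p\ge1$, where $c,C>0$ depend only on $d$.}
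\end{enumerate}
For eq.(\ref{sc}) the optimal error is thus $e^{-c\sqrt N}$. In contrast, the polynomial solution $u=x^3z_1$ is not a limit of the solutions of \cite{Z} on any open set.

Statement A is proved in Sec.\ref{S:der}. The subfamily used for approximation is introduced in Sec.\ref{S:wave}, and statement B is proved in Sec.\ref{S:appr}. Sec.\ref{S:sol} contains the proofs of C and D, the comparison with \cite{Z} and an example. Sec.\ref{S:con} concludes.

\section{Derivation of eq.(\ref{vec}) from the matrix $Ch$-integrable hierarchy}\label{S:der}

Let $G=(\lambda-W)^{-1}$. Since $G$ commutes with $W$,
\[
G_{t_n}+G_{z_n}W=G\,(W_{t_n}+W_{z_n}W)\,G=0 .
\]
By the Cauchy formula, the operation $X\mapsto X_{t_n}+X_{z_n}W$ annihilates $f(W)$ for every fixed function $f$ holomorphic near the spectrum of $W$. Applying this operation, and then $\partial_{x_\alpha}$, to the first of eqs.(\ref{red}), we get
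\begin{equation}\label{two}
\sum_j\big((a_j)_{t_n}R_j+(a_j)_{z_n}R_jW\big)=0,\qquad e_\alpha B=\sum_j(a_j)_{x_\alpha}R_j ,
\end{equation}
where $e_1,\dots,e_d$ is the standard basis of $\CC^d$. We have $R_jW=a_jR_j+\epsilon_jB$. The second of eqs.(\ref{two}) gives
\[
\sum_j(a_j)_{z_n}\epsilon_jB=U_{z_n}B=\sum_j(U_{z_n}\cdot\nabla a_j)R_j .
\]
Hence the first of eqs.(\ref{two}) and condition (\ref{nd}) yield
\begin{equation}\label{aj}
(a_j)_{t_n}+a_j(a_j)_{z_n}+U_{z_n}\cdot\nabla a_j=0,\qquad j=1,\dots,N,\quad n=1,2 .
\end{equation}
Multiplication by $\epsilon_j$ and summation give
\[
U_{t_n}+(U_{z_n}\cdot\nabla)U+\Big(\frac12\sum_ja_j^2\epsilon_j\Big)_{z_n}=0 .
\]
The $z_1$-derivative of this equation with $n=2$, minus its $z_2$-derivative with $n=1$, is eq.(\ref{vec}). This proves A.

We shall often use the scalings
\begin{equation}\label{scal}
U\mapsto\frac{\kappa_3}{\kappa_1\kappa_2}\,U(\kappa_1x,\kappa_2z,\kappa_3t),\qquad\kappa_i>0 .
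\end{equation}
They preserve eq.(\ref{vec}). They also preserve the $Ch$-solutions of each size: one multiplies $W$ and $a_j$ by $\kappa_3/\kappa_2$, $B$ by $\kappa_1$ and $\epsilon_j$ by $1/\kappa_1$, and adjusts $y$ and $U_0$.

\section{Constant characteristics and the associated non-differential system}\label{S:wave}

Let $N>d$. Take distinct numbers $\lambda_j$, vectors $k_j,\epsilon_j\in\CC^d$ with $k_j\cdot\epsilon_j=-1$ (the product is bilinear), and nowhere vanishing holomorphic functions $c_j$ of two variables. Consider the system
\begin{equation}\label{wave}
\lambda_j-a_j=c_j(z-\lambda_jt)\exp\Big(k_j\cdot x+\sum_{i\ne j}k_j\cdot\epsilon_i\,\log\frac{\lambda_j-a_i}{\lambda_j-\lambda_i}\Big),\quad j=1,\dots,N,
\end{equation}
and suppose that it has a holomorphic solution with
\begin{equation}\label{nd2}
\det\Big(\frac{k_j\cdot\epsilon_i}{\lambda_j-a_i}\Big)_{i,j=1}^N\ne0 .
\end{equation}
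Near a given point, eq.(\ref{wave}) can be written as
\begin{equation}\label{wlog}
k_j\cdot x+g_j(z-\lambda_jt)+\sum_{i=1}^Nk_j\cdot\epsilon_i\,\log(\lambda_j-a_i)=0,\qquad g_j=\log c_j+\text{const}.
\end{equation}

Let $B$ have the columns $k_j$, let $g=(g_1,\dots,g_N)$, and let $y$ be the value of $g$ at the given point. Choose a column $v\neq0$ with $Bv=0$. Changing the branch of $\log(\lambda_j-a_j)$ adds $2\pi\ii$ to $g_j$, so we may assume $yv\ne0$ and normalize $yv=1$. Put
\[
\chi=I+v(g-y),\qquad\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_N),\qquad W=\chi\Lambda\chi^{-1}.
\]
Then $B\chi=B$, $y\chi=g$ and $\chi_{t_n}+\chi_{z_n}\Lambda=0$. Differentiation of $W\chi=\chi\Lambda$ shows that $W$ satisfies eq.(\ref{hopf}). After multiplication by $\chi$ on the right, conditions (\ref{red},\ref{nd}) become (\ref{wlog},\ref{nd2}). Thus \emph{under conditions (\ref{wave},\ref{nd2}) the function}
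\begin{equation}\label{Uw}
\sum_{j=1}^N(a_j-\lambda_j)\epsilon_j
\end{equation}
\emph{is a $Ch$-solution of size $N$.} It is a nonlinear superposition of $N$ waves. No relation between $k_j$ and $\lambda_j$ is imposed, whereas in \cite{Z} the exponents are tied to the eigenvalues by a fixed quadratic equation.

\section{Approximation of an arbitrary solution}\label{S:appr}

We encode a given solution by a map $F$ close to the identity. We then reproduce $F$, with exponential accuracy, by an auxiliary finite system with spectral parameter $w$. Finally, the substitution $w=\lambda^\ell$ and a small Riemann problem produce an exact solution of eq.(\ref{wave}).

By the scaling $U\mapsto\kappa U(x,z,\kappa t)$, preceded by another scaling (\ref{scal}), we may assume $|U|\le\varepsilon$ on $\Delta_1$. The number $\varepsilon=\varepsilon(d)$ is fixed below. In this section $C$ denotes constants depending only on $d$.

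\subsection{Spectral data of a solution}

We use a local form of the patching construction \cite{Pen,MS1}. For fixed $\lambda$, the commuting fields (\ref{lax}) define a foliation. Its leaves lie over the planes $z-\lambda t=\text{const}$, and $dx=\sum_nU_{z_n}dt_n$ along them. Since $|U_{z_n}|\le2\varepsilon$ for $|z|\le1/2$, the lifts below exist and move $x$ by at most $C\varepsilon$.

Let $|\lambda|>1/4$, $|x|<1/2$ and $|z|,|t|<1/10$. Lift the segment from $(z,t)$ to $(0,t-z/\lambda)$ to the leaf through $(x,z,t)$, and let $x'$ be the final value of $x$. It is holomorphic, also at $\lambda=\infty$, and
\[
x'=x-\lambda^{-1}\big(U(x,z,t)-U(x,0,t)\big)+O(\lambda^{-2}).
\]
The end point is locally constant along the leaves. Therefore so is
\begin{equation}\label{psim}
\psi^-(\lambda;x,z,t)=x'-\lambda^{-1}U(x',0,t-z/\lambda)=x-\lambda^{-1}U(x,z,t)+O(\lambda^{-2}).
\end{equation}

For $|\lambda|<4$ and $(x,z,t)\in\Delta_{1/50}$, lift the segment from $(z,t)$ to $(z-\lambda t,0)$ and call the final value $\psi^+$. Put
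\[
F(\lambda,\xi,\zeta)=\psi^-(\lambda;\xi,\zeta,0),\qquad|\xi|<\tfrac12,\quad(\lambda,\zeta)\in\Pi=\{\tfrac14<|\lambda|<4,\ |\zeta|<\tfrac1{10}\}.
\]
For $1/4<|\lambda|<4$ the second lift stays in the domain of $\psi^-$. Hence
\begin{equation}\label{patch}
\psi^-=F(\lambda,\psi^+,z-\lambda t),\qquad|F-\xi|\le C\varepsilon,\qquad|\psi^+-x|\le C\varepsilon .
\end{equation}

\subsection{Expansion in exponentials}\label{S:exp}

We need a bounded version of Leont'ev's expansion in a polygon \cite{L}, which we prove directly. Put
\[
Q_\rho=\{\xi\in\CC^d:\ |\mathrm{Re}\,\xi_\alpha|\le\rho,\ |\mathrm{Im}\,\xi_\alpha|\le\rho\},\qquad K=\{\pm m,\pm\ii m:\ m=1,2,\dots\}.
\]
For $k\in K^d$ write $|k|_1=\sum_\alpha|k_\alpha|$. Then $|e^{k\cdot\xi}|\le e^{\rho|k|_1}$ on $Q_\rho$. Let $0<\rho\le1/4$, and let $f$ be continuous on $Q_\rho$ and holomorphic inside.

First let $d=1$. For $\omega\in\{\pm1,\pm\ii\}$ let $\Gamma_\omega$ be the side $\mathrm{Re}(\omega\eta)=\rho$ of the positively oriented boundary of $Q_\rho$. For $\eta\in\Gamma_\omega$ and interior $\xi$,
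\[
\omega\sum_{m\ge1}e^{m\omega(\xi-\eta)}=\frac1{\eta-\xi}+\omega\,h\big(\omega(\eta-\xi)\big),\qquad h(X)=\frac1{e^X-1}-\frac1X .
\]
The function $h$ is holomorphic and bounded by $1$ for $|X|\le1$. So the operator
\[
(\mathcal Rf)(\xi)=\sum_\omega\frac{\omega}{2\pi\ii}\int_{\Gamma_\omega}h\big(\omega(\eta-\xi)\big)f(\eta)\,d\eta
\]
has norm at most $8\rho/2\pi<1/2$ in the supremum norm. Define
\[
f_{m\omega}=\frac\omega{2\pi\ii}\int_{\Gamma_\omega}e^{-m\omega\eta}\,\big((1+\mathcal R)^{-1}f\big)(\eta)\,d\eta .
\]
The Cauchy formula gives, inside $Q_\rho$,
\begin{equation}\label{leo}
f(\xi)=\sum_{k\in K^d}f_ke^{k\cdot\xi},\qquad|f_k|\le e^{-\rho|k|_1}\sup_{Q_\rho}|f| .
\end{equation}
For $d>1$, eq.(\ref{leo}) follows by expanding in each variable in turn. The $f_k$ are bounded linear functionals of $f$, so they inherit holomorphic dependence on parameters. The construction commutes with complex conjugation, which exchanges $k$ and $\bar k$.

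\subsection{An auxiliary system}\label{S:aux}

Let $q=3/2$ and $\delta_s=\exp(-q^s)$. For integers $s_0\le s\le S$ put
\[
\sigma_s=\frac1{100}\Big(\frac1{s^2}+\frac1{(S+1-s)^2}\Big),\qquad n_s=\lceil q^s/\sigma_s\rceil,\qquad\tau_s=\delta_{s_0}\delta_{s_0+1}\cdots\delta_s,
\]
\[
\rho_{s_0}=\tfrac14,\qquad\rho_{s+1}=\rho_s-3\sigma_s .
\]
Then $\rho_{S+1}>1/8$ and $\tau_S\ge\exp(-3q^S)$.

We write $O_s(X)$ for a quantity bounded by $C^sX$. In particular $n_s$ and $1/\sigma_s$ are $O_s(1)$, uniformly in $S$. We fix $s_0=s_0(d)$ so large that $\sum_{s\ge s_0}C^s\delta_s^{1/2}$ is sufficiently small for the finitely many constants $C$ occurring below. Then we fix $\varepsilon$ so that the bounds $C\varepsilon$ in (\ref{patch}) are at most $\delta_{s_0}$. The integer $S\geq s_0$ remains free.

Let $I_s$ be the set of labels $m=(s,k,\alpha,\pm)$ with $k\in K^d$, $|k|_1\le n_s$ and $1\le\alpha\le d$. It has $M_s\le2d(4n_s)^d$ elements. To each label we attach
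\[
k^m=k,\qquad\epsilon^m=-e_\alpha/k_\alpha,\qquad\theta_m=\delta_se^{-(\rho_s-\sigma_s)|k|_1},
\]
so that $k^m\cdot\epsilon^m=-1$ and $|\epsilon^m|\le1$. Let $w_m$, $m\in I_s$, be the $M_s$ roots of $(w/\tau_s)^{M_s}=-1$. As $M_s$ is even, we can number them so that $(s,k,\alpha,\pm)$ and $(s,\bar k,\alpha,\mp)$ receive conjugate roots. The discs $\mathcal D_m=\{|w-w_m|<\tau_s/M_s\}$ have disjoint closures, and
\begin{equation}\label{ker}
\Big|\frac w{w-w_m}\Big|\le1+M_s\quad(w\notin\mathcal D_m),\qquad\Big|\frac{w_m}{w_m-w_{m'}}\Big|\le2\delta_s\quad(m'\in I_{s'},\ s'<s).
\end{equation}

Call numbers $\gamma_m$ \emph{admissible amplitudes} if $|\gamma_m|<4n_s\theta_m$ for $m\in I_s$. The auxiliary system of level $S'\le S$ involves the labels in $I_{s_0}\cup\dots\cup I_{S'}$ and unknowns $\eta_m\in\CC^d$:
\begin{equation}\label{aux}
\eta_m=\xi+\sum_{m'\ne m}\epsilon^{m'}\log\Big(1+\beta_{m'}\frac{w_m}{w_m-w_{m'}}\Big),\qquad\beta_m=\gamma_me^{k^m\cdot\eta_m}.
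\end{equation}
The logarithms take their principal values.

Consider the convex set $Y$ defined by $\eta_m\in Q_{\rho_s-\sigma_s}$ for $m\in I_s$. On $Y$, both $\beta_m$ and its gradient are $O_s(\delta_s)$. By (\ref{ker}), the right side of eq.(\ref{aux}) has Lipschitz constant at most $\sum_sC^s\delta_s\le1/2$ in the maximum norm. For $m\in I_s$, the sum in eq.(\ref{aux}) is $O_s(\delta_s)$. Indeed, the groups $I_{s'}$ with $s'\ge s$ contribute at most $\sum_{s'\ge s}C^{s'}\delta_{s'}$, and the second bound in (\ref{ker}) applies to the earlier groups. In particular this sum is smaller than $\sigma_s$.

Thus for $\xi$ in a neighbourhood of $Q_{\rho_{S'+1}}$ the right side is a contraction of $Y$. So \emph{eq.(\ref{aux}) has a unique solution in $Y$, holomorphic in $\xi$ and in the admissible amplitudes}. It satisfies
\begin{equation}\label{eta}
\eta_m-\xi=O_s(\delta_s)\quad(m\in I_s),\qquad|\partial\eta_m/\partial\xi|\le2 .
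\end{equation}
For $w$ outside the discs $\mathcal D_m$, put
\begin{equation}\label{T}
T_{S'}(w,\xi)=\xi+\sum_m\epsilon^m\log\Big(1+\beta_m\frac w{w-w_m}\Big),\qquad H_{S'}(\xi)=T_{S'}(\infty,\xi),
\end{equation}
and let $H_{s_0-1}(\xi)=\xi$. The same bounds give
\begin{equation}\label{Tb}
|T_{S'}-\xi|\le\sum_{s\ge s_0}C^s\delta_s,\qquad|\partial H_{S'}/\partial\xi-I|\le\tfrac12 .
\end{equation}

\subsection{Choice of the amplitudes}

We use a Newton iteration on shrinking domains, of the kind familiar from Kolmogorov--Arnold--Moser theory. It determines admissible amplitudes $\gamma_m(\lambda,\zeta)$, holomorphic and nowhere zero on $\Pi$, such that
\begin{equation}\label{ind}
|F-H_{s-1}|\le\delta_s\quad\text{for }\xi\in Q_{\rho_s},\ (\lambda,\zeta)\in\Pi,\qquad s=s_0,\dots,S+1 .
\end{equation}

For $s=s_0$ this holds by the choice of $\varepsilon$. Suppose that it holds for some $s\le S$, the amplitudes of the earlier groups being fixed. On $Q_{\rho_s-\sigma_s}$ define
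\[
V=(\partial H_{s-1}/\partial\xi)^{-1}(F-H_{s-1}),\qquad|V|\le2\delta_s .
\]
Expand its components by eq.(\ref{leo}): $V_\alpha=\sum_kV_{\alpha,k}e^{k\cdot\xi}$. For $m=(s,k,\alpha,\pm)$ we have $|V_{\alpha,k}|\le2\theta_m$, and we set
\[
\gamma_m=-k_\alpha\big(\tfrac12V_{\alpha,k}\pm2\ii\theta_m\big).
\]
Then $\theta_m\le|\gamma_m|\le3n_s\theta_m$, so these amplitudes are admissible and nonzero.

Let $\xi\in Q_{\rho_{s+1}}$. The terms $\pm2\ii\theta_m$ cancel in pairs, and therefore
\[
\Big|\sum_{m\in I_s}\epsilon^m\gamma_me^{k^m\cdot\xi}-V(\xi)\Big|\le2\delta_s\sum_{|k|_1>n_s}e^{-2\sigma_s|k|_1}\le2\delta_se^{-\sigma_sn_s}\Big(\frac4{\sigma_s}\Big)^d=O_s(\delta_s^2).
\]
Solve eq.(\ref{aux}) of level $s$ at $\xi$. By (\ref{eta}), $\beta_m=\gamma_me^{k^m\cdot\xi}+O_s(\delta_s^2)$ for $m\in I_s$. Hence
\[
\xi':=\xi+\sum_{m\in I_s}\epsilon^m\log(1+\beta_m)=\xi+V(\xi)+O_s(\delta_s^2),\qquad\xi'\in Q_{\rho_s-\sigma_s}.
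\]

If $m$ belongs to an earlier group and $m'\in I_s$, then $w_m/(w_m-w_{m'})$ differs from $1$ by at most $2\delta_s$, by (\ref{ker}). So the unknowns of the earlier groups satisfy the system of level $s-1$ at the point $\xi'$, up to an error $O_s(\delta_s^2)$. By the contraction property they differ from its exact solution by $O_s(\delta_s^2)$. Consequently
\[
H_s(\xi)=H_{s-1}(\xi')+O_s(\delta_s^2).
\]
By the Cauchy inequalities, the second derivatives of $H_{s-1}$ on $Q_{\rho_s-\sigma_s}$ are $O_s(1)$. The Taylor formula now gives
\[
H_s(\xi)=H_{s-1}(\xi)+(\partial H_{s-1}/\partial\xi)V+O_s(\delta_s^2)=F+O_s(\delta_s^2).
\]
The constant here does not grow during the induction, since we used only (\ref{ind}) and the bounds of Sec.\ref{S:aux}. As $C^s\delta_s^2\le\delta_s^{3/2}=\delta_{s+1}$, inequality (\ref{ind}) holds for $s+1$.

\subsection{A Riemann problem on two circles}\label{S:RH}

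Put $\ell=\lceil12q^S\rceil$ and $\delta=\delta_{S+1}$. Then $\tau_S\ge e^{-\ell/4}$ and $e^{-\ell/8}\le\delta$. Let
\[
\Theta(\lambda,\xi,\zeta)=T_S(\lambda^\ell,\xi),\quad\text{taken with the amplitudes }\gamma_m(\lambda,\zeta).
\]
The preimage of $\bigcup_m\mathcal D_m$ under $\lambda\mapsto\lambda^\ell$ consists of
\begin{equation}\label{NS}
N_S=\ell\sum_{s=s_0}^SM_s\le Cq^S\sum_{s=s_0}^S\big(q^s(S+1-s)^2\big)^d\le Cq^{(d+1)S}
\end{equation}
Jordan domains $\Omega_j$. Their closures are disjoint and lie in $3/4\le|\lambda|\le1$.

For $|\lambda|<2/3$ we have $|\lambda^\ell|/\tau_S\le(2/3)^\ell e^{\ell/4}\le\delta$. For $|\lambda|>3/2$ we have $|\lambda^{-\ell}|\le\delta$. So the factors $w/(w-w_m)$ in eq.(\ref{T}) are within $2\delta$ of $0$ in the first case and of $1$ in the second. Together with (\ref{ind}) this gives, for $|\xi|<1/8$,
\begin{equation}\label{inout}
|\Theta-\xi|\le\delta\quad(\tfrac14<|\lambda|<\tfrac23),\qquad|\Theta-F|\le2\delta\quad(\tfrac32<|\lambda|<4).
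\end{equation}

Fix $(x,z,t)\in\Delta_{1/50}$. Let $f^{\rm in}(\lambda,\xi)$ and $f^{\rm out}(\lambda,\xi)$ be the restrictions of $\Theta(\lambda,\xi,z-\lambda t)-\xi$ to the two annuli in (\ref{inout}). Consider vector Laurent series $\phi=\sum_p\phi_p\lambda^p$, with the norm $\sum_p2^{|p|}|\phi_p|$ in each component, and the equation
\begin{equation}\label{RH}
\phi=x-P_+f^{\rm out}(\lambda,\phi)-P_-f^{\rm in}(\lambda,\phi).
\end{equation}
Here $P_+$ keeps the nonnegative powers in the expansion on $|\lambda|=2$, and $P_-$ keeps the negative powers in the expansion on $|\lambda|=1/2$.

Restriction to either circle is a map of norm one into the Wiener algebra of that circle, and $P_\pm$ are maps of norm one in the opposite direction. Write $f=\sum_\nu f_\nu(\lambda)\xi^\nu$ for $f=f^{\rm in}$ or $f^{\rm out}$. By the Cauchy inequalities, the Wiener norm of $f_\nu$ is at most $C8^{|\nu|_1}\sup|f|$. Hence on the ball $\|\phi\|\le1/16$ the maps $\phi\mapsto P_\pm f(\lambda,\phi)$ and their Lipschitz constants are bounded by $C\sup|f|$. By (\ref{Tb}), eq.(\ref{RH}) is a contraction of this ball. Its solution is holomorphic in $(x,z,t)$.

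By (\ref{psim},\ref{patch}), the function $\psi^+$ lies in the same ball and solves eq.(\ref{RH}) with $f^{\rm in}$, $f^{\rm out}$ replaced by $0$, $F-\xi$. Therefore (\ref{inout}) implies $\|\phi-\psi^+\|\le C\delta$. Put
\[
\psi(\lambda)=\Theta\big(\lambda,\phi(\lambda),z-\lambda t\big),\qquad\tfrac12\le|\lambda|\le2,\quad\lambda\notin\textstyle\bigcup_j\Omega_j .
\]
Eq.(\ref{RH}) says that $\psi$ has no negative powers on $|\lambda|=1/2$, and that $\psi-x$ has only negative powers on $|\lambda|=2$. Thus \emph{$\psi$ extends holomorphically to the Riemann sphere outside the domains $\Omega_j$, with $\psi(\infty)=x$}. Moreover,
\begin{equation}\label{close}
|\psi-\psi^-|\le C\delta\qquad\text{on }|\lambda|=2 .
\end{equation}

\subsection{Identification with a $Ch$-solution}

Suppose that $\Omega_j$ lies over $\mathcal D_m$. Let $\lambda_j\in\Omega_j$ be the root of $\lambda^\ell=w_m$, and put $k_j=k^m$, $\epsilon_j=\epsilon^m$. After the substitution $\xi=\phi(\lambda)$, $\zeta=z-\lambda t$, all the $\beta_{m'}$ are holomorphic in $1/2<|\lambda|<2$. So the only term of $\psi$ singular in $\Omega_j$ is
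\[
\epsilon_j\log\Big(1+\beta_m\frac{\lambda^\ell}{\lambda^\ell-w_m}\Big).
\]
On $\partial\Omega_j$ we have $|\beta_m\lambda^\ell|<|\lambda^\ell-w_m|$ by (\ref{ker}). By Rouch\'e's theorem, $\lambda^\ell-w_m+\beta_m\lambda^\ell$ has exactly one zero $a_j$ in $\Omega_j$. It depends holomorphically on $(x,z,t)$, and $a_j\ne\lambda_j$ because $\beta_m\ne0$.

The singular term thus differs from $\epsilon_j\log\frac{\lambda-a_j}{\lambda-\lambda_j}$ by a function holomorphic in $\Omega_j$. Here we take the branch outside $\Omega_j$ which vanishes at infinity. Liouville's theorem gives
\begin{equation}\label{psi}
\psi(\lambda)=x+\sum_{j=1}^{N_S}\epsilon_j\log\frac{\lambda-a_j}{\lambda-\lambda_j}.
\end{equation}

Since $k_j\cdot\epsilon_j=-1$, the function $e^{-k_j\cdot\psi}$ continues into $\Omega_j$ with a simple pole at $\lambda_j$. By eqs.(\ref{aux},\ref{T}), its residue is $e^{-k^m\cdot\eta_m}\beta_m\lambda_j/\ell=\gamma_m\lambda_j/\ell$. Computing the same residue from eq.(\ref{psi}), we obtain exactly eq.(\ref{wave}) with
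\[
c_j(\zeta)=\frac{\lambda_j}\ell\,\gamma_m(\lambda_j,\zeta)\ne0 .
\]

To verify condition (\ref{nd2}), fix $(x,z,t)$ and add to each $\gamma_m$ a small polynomial in $\lambda$ of degree less than $\ell$. The amplitudes remain admissible and nonzero. The solution of eq.(\ref{RH}) and the derivation of eq.(\ref{wave}) used only these properties, so the $a_i$ are holomorphic functions of the added coefficients. By Lagrange interpolation, the $N_S$ values $c_j$ are coordinates on the space of these coefficients. Differentiation of eq.(\ref{wlog}) shows that $(\partial a_i/\partial\log c_j)$ is an inverse of the matrix in (\ref{nd2}).

Hence (\ref{Uw}) defines a $Ch$-solution $U^{(S)}$ of size $N_S$ on $\Delta_{1/50}$. By eq.(\ref{psi}), $\psi=x-\lambda^{-1}U^{(S)}+O(\lambda^{-2})$. Comparing with eq.(\ref{psim}) and using (\ref{close}), we get
\begin{equation}\label{fin}
\sup_{\Delta_{1/50}}|U-U^{(S)}|\le C\exp(-q^{S+1}).
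\end{equation}
Given a large $N$, take the largest $S$ for which the right side of (\ref{NS}) is at most $N$, and undo the scaling. This gives (\ref{rate}), with the stated uniformity.

If $U$ is real, all the steps commute with complex conjugation, which acts on the labels by $(s,k,\alpha,\pm)\mapsto(s,\bar k,\alpha,\mp)$. By uniqueness of the fixed points, $U^{(S)}$ is then real. This proves B.

\section{Solution spaces}\label{S:sol}

\subsection{The initial value problem and exact reproduction of jets}\label{S:jet}

Eq.(\ref{vec}) has Kovalevskaya form with respect to the hyperplane $\Sigma:\ z_1+t_2=0$. The data $U|_\Sigma$ and $U_{t_2}|_\Sigma$ are arbitrary holomorphic functions of the $d+3$ variables $x,z_1,z_2,t_1$. By B, the solution of every such initial value problem is locally a limit of $Ch$-solutions.

Let $J_pU\in\CC^D$ be the vector of Taylor coefficients of these two functions at the origin, up to orders $p$ and $p-1$ respectively. It determines the $p$-jet of a solution, and $cp^{d+3}\le D\le Cp^{d+3}$. For $r\le1$ the Cauchy inequalities give
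\begin{equation}\label{cau}
|J_pU-J_p\tilde U|\le(2/r)^p\sup_{\Delta_r}|U-\tilde U| .
\end{equation}

Let $\mathbf u\in\CC^D$ and $|\mathbf u|\le1/D$. The polynomial data with coefficients $\mathbf u$ are bounded by $1$ on the unit polydisc. By the majorant proof of the Cauchy--Kovalevskaya theorem, the corresponding solution $U^{\mathbf u}$ is holomorphic on $\Delta_{r_1}$ and bounded there by $A$. The constants $r_1\le1\le A$ depend only on $d$, and $U^{\mathbf u}$ is continuous in $\mathbf u$.

Apply Sec.\ref{S:appr} to all the $U^{\mathbf u}$, with a common scaling and a common $S$. Let $\Phi(\mathbf u)$ be the vector $J_p$ of the resulting $Ch$-solution. The map $\Phi$ is continuous, because the flows, functionals and uniform contractions used there depend continuously on their data. By (\ref{fin},\ref{cau}), we can choose $S$ with $q^S\le Cp$ such that $|\Phi(\mathbf u)-\mathbf u|\le1/(2D)$.

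If $|\mathbf v|\le1/(2D)$, the map $\mathbf u\mapsto\mathbf v+\mathbf u-\Phi(\mathbf u)$ sends the polydisc $|\mathbf u|\le1/D$ into itself. Brouwer's theorem gives $\mathbf u$ with $\Phi(\mathbf u)=\mathbf v$. The scaling $U\mapsto\kappa U(x,z,\kappa t)$ makes any given jet this small. By (\ref{NS}) we conclude that $N(p)\le Cp^{d+1}$.

\subsection{Dimensionality of the space of $Ch$-solutions}

For the lower bounds we count parameters and degrees, in the spirit of \cite{Wa}. Consider a $Ch$-solution of size $N$ near the origin. Suppose first that $W(0,0)$ has simple eigenvalues. Let $\Lambda_j(z)$ and $\chi_j(z)$ be the eigenvalues and eigenvectors of $W(z,0)$, and put $k_j(z)=B\chi_j(z)$. At $t=0$, eq.(\ref{red}) multiplied by $\chi_j$ reads
\begin{equation}\label{eig}
k_j(z)\cdot x+\tilde g_j(z)+\sum_ik_j(z)\cdot\epsilon_i\,\log\frac{\Lambda_j(z)-a_i}{\Lambda_j(0)-a_i(0)}=0,\qquad\tilde g_j(0)=0,
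\end{equation}
with principal logarithms. The $t$-derivatives of the $a_i$ are given by eq.(\ref{aj}). So $J_pU$ is determined by $U_0$, $\epsilon_i$, $a_i(0)$ and the $p$-jets of $\Lambda_j,k_j,\tilde g_j$. These are $P\le CNp^2$ parameters.

This dependence is rational, and we bound its degree as follows.
\begin{enumerate}
\item Multiply eq.(\ref{eig}) by $\prod_{i,j}(\Lambda_j(0)-a_i(0))^p$. Its Taylor coefficients of order at most $p$ in $(a-a(0),x,z)$ become polynomials in the parameters, of degree at most $3pN^2$.
\item Multiply by the inverse of the Jacobi matrix with respect to $a$ at the origin. The system takes the form $a-a(0)=\mathcal F(a-a(0),x,z)$, where $\mathcal F$ and $\partial_a\mathcal F$ vanish at the origin. The coefficients of $\mathcal F$ have a common denominator, and all degrees are at most $3pN^3$.
\item By induction on $p'\le p$, a Taylor coefficient of $a|_{t=0}$ of order $p'\ge1$ is a polynomial of degree at most $2p'-1$ in the coefficients of $\mathcal F$.
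\item Each use of eq.(\ref{aj}) raises the degree in the derivatives of $a$ by one, and the degree in the $\epsilon_i$ by at most one.
\end{enumerate}
So the components of $J_pU$ are fractions with a common denominator, all degrees being at most $E=Cp^3N^3$. The denominator is nonzero by (\ref{nd}).

If $W(0,0)$ has multiple eigenvalues, add to $W(z,0)$ a small constant matrix which makes them simple, and adjust $y$ to keep $a_i(0)$. By the implicit function theorem, $J_pU$ is a limit of values of the same rational map.

Choose $c_0(d)>0$ so that $N\le c_0p^{d+1}$ implies $P\le D/2$, and let $N\le c_0p^{d+1}$. Put $E'=DE$. The polynomials on $\CC^D$ of degree at most $E'$ in each variable form a space of dimension $(E'+1)^D$. Substitute the rational map and multiply by the power $DE'$ of its denominator. The result has degree at most $E'^2$ in $P$ variables, so it lies in a space of dimension at most
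\[
(E'^2+1)^{D/2}<(E'+1)^D .
\]
Hence some nonzero polynomial vanishes on the image of the map. Taking the product over the sizes $1,\dots,N$, we obtain \emph{a nonzero polynomial $\mathcal G$ of total degree at most $L=ND^2E$ which vanishes at $J_pU$ for every $Ch$-solution of size at most $N$.}

Normalize $\mathcal G$ so that the maximum of $|\mathcal G|$ on $|\mathbf u|\le1/D$ equals $1$, and let it be attained at $\mathbf u^*$. Bernstein's growth inequality on lines through the origin gives $|\mathcal G|\le(1+1/L)^L<3$ for $|\mathbf u|\le(1+1/L)/D$. By the Schwarz lemma, $\mathcal G$ has no zeros with $|\mathbf u-\mathbf u^*|<1/(4LD)$.

Thus the $p$-jet of $U^{\mathbf u^*}$ is not attained with size at most $c_0p^{d+1}$. This completes the proof of D. Moreover, for $r\le r_1$, inequality (\ref{cau}) shows that every $Ch$-solution $\tilde U$ on $\Delta_r$ of size at most $N$ satisfies
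\[
\sup_{\Delta_r}|U^{\mathbf u^*}-\tilde U|\ge\frac{(r/2)^p}{4LD}\ge e^{-C(d,r)\,p},
\]
since $LD$ is bounded by a polynomial in $p$. Take $p=\lceil(N/c_0)^{1/(d+1)}\rceil$. The scaling (\ref{scal}) with $\kappa_1=\kappa_2=r_1$, $\kappa_3=r_1^2/A$ turns $U^{\mathbf u^*}$ into a solution bounded by $1$ on $\Delta_1$. This proves C.

\subsection{A constraint on the solutions of \cite{Z}}

The solutions of eq.(\ref{sc}) in \cite[Sec.5.2]{Z} depend on integers $N_0,n_0$. They are built from $2N_0n_0$ pairs of scalar functions $(\Psi,\Lambda)$ with
\[
\Psi_{t_n}+\Lambda\Psi_{z_n}=\Lambda_{t_n}+\Lambda\Lambda_{z_n}=\Lambda_x=0,\qquad\Psi_{xx}=\nu\Psi_x+(\tilde a\Lambda+\mu)\Psi,
\]
where $\tilde a,\nu,\mu$ are constants. For $n_0=1$, the field $u=v^{(1)}$ is found from the nonsingular linear system
\begin{equation}\label{zen}
\Psi\Lambda=\sum_{i=1}^{N_0}\big(v^{(i)}\Psi_x+w^{(i)}\Psi\big)\Lambda^{1-i}.
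\end{equation}

For $n_0>1$ the right side also contains similar sums formed from
\[
\Psi^{(j)}=\sum_{i=1}^{N_0}\big(\Psi_x^{(j-n_1(i))}+\Psi^{(j-n_2(i))}\big)\Lambda^{-i},\qquad j=2,\dots,n_0 .
\]
Here $n_1(i),n_2(i)\ge1$, $\Psi^{(1)}=\Psi$, and terms with nonpositive superscripts are omitted. By induction, $\Psi^{(j)}$ and $\Psi^{(j)}_x$ are constant linear combinations of $\Psi$, $\Psi\Lambda^{-i}$ and $\Psi_x\Lambda^{-i}$ with $1\le i\le N_0(j-1)$. So the system takes the form (\ref{zen}), with $N_0n_0$ in place of $N_0$ and with the same coefficient $u$ of $\Psi_x$. Its matrix is a square factor of the original matrix, hence nonsingular. It therefore suffices to consider eq.(\ref{zen}).

It is shown in \cite[end of Sec.3]{Z} that $u$, $w=w^{(1)}$ and $v=v^{(2)}$ (zero if $N_0=1$) satisfy
\begin{align*}
&u_{t_1}+u_{z_1}u_x+Z_{z_1}=0,\qquad Z=uw+\tfrac12\nu u^2+\tfrac13\tilde au^3+v,\\
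&u_{xx}+2w_x+\nu u_x+2\tilde auu_x=0,\\
&w_{xx}+2\mu u_x+2\tilde au_xw-\nu w_x+2\tilde av_x=0 .
\end{align*}
The last two equations give $4\tilde aZ_x=u_{xxx}+2\tilde au_x^2-(\nu^2+4\mu)u_x$. The $x$-derivative of the first one then yields
\[
4\tilde a\big(u_{xt_1}+u_{z_1}u_{xx}+2u_xu_{xz_1}\big)+u_{xxxz_1}-(\nu^2+4\mu)u_{xz_1}=0 .
\]
For $\tilde a\neq0$ this is the breaking soliton equation \cite{Bo}. Whatever the constants, the Wronskian in $x$ of the three functions
\[
u_{xt_1}+u_{z_1}u_{xx}+2u_xu_{xz_1},\qquad u_{xxxz_1},\qquad u_{xz_1}
\]
vanishes. This property passes to $C^6$ limits, and hence to locally uniform holomorphic limits. For the solution $u=x^3z_1$ of eq.(\ref{sc}), the three functions are $24x^4z_1$, $6$ and $3x^2$. Their Wronskian is nonzero when $xz_1\ne0$. So \emph{the family of \cite{Z} is not dense on any open set.}

\subsection{Simplest example}

Let $d=1$ and $N=2$ in eq.(\ref{wave}). Put $u_j=(\lambda_j-a_j)/k_j$ and $A_j=k_j^{-1}c_j(z-\lambda_jt)e^{k_jx}$. Then $u=u_1+u_2$ solves eq.(\ref{sc}), where
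\[
u_1=A_1\Big(1+\frac{k_2u_2}{\lambda_1-\lambda_2}\Big)^{-k_1/k_2},\qquad u_2=A_2\Big(1+\frac{k_1u_1}{\lambda_2-\lambda_1}\Big)^{-k_2/k_1}.
\]
The nonzero numbers $k_1,k_2$ are arbitrary. For $k_2=-k_1$ the system is linear, and
\[
u=\frac{A_1+A_2-2bA_1A_2}{1-b^2A_1A_2},\qquad b=\frac{k_1}{\lambda_1-\lambda_2}.
\]

\section{Conclusions}\label{S:con}

The chain
\[
\text{eq.}(\ref{hopf})\ \xrightarrow{\ \text{eq.}(\ref{red})\ }\ \text{eq.}(\ref{aj})\ \longrightarrow\ \text{eq.}(\ref{vec})\ \xrightarrow{\ d=1\ }\ \text{eq.}(\ref{sc})
\]
relates the matrix $Ch$-integrable hierarchy to commuting vector fields with any number of variables $x$. It reproduces every finite jet of a holomorphic solution exactly, and it reaches every local holomorphic solution in the limit. The matrix size needed for accuracy $\delta$ is, in the worst case, of exact order $\log^{d+1}(1/\delta)$.

The results are local and require analyticity. We have not shown that solutions which are only smooth can be approximated in this way. Vector fields containing $\partial_\lambda$, such as those of the dispersionless Kadomtsev--Petviashvili equation, are not covered by the reduction (\ref{red}).

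\end{document}
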